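\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{A note on coloring uniform hypergraphs one color at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m(n,r)$ be the least number of edges in an $n$-uniform hypergraph with no
proper $r$-coloring. Cherkashin and Kozik proved that
$m(n,r)=\Omega\left((n/\ln n)^{(r-1)/r}\,r^n\right)$ for every fixed $r\geq 2$,
by analysing chains of $r$ edges in a random greedy coloring. We give a simpler
proof, which removes one color class and uses induction on $r$. It involves only
single edges and pairs of edges. It also yields more: for $r\geq 3$ the bound
improves by a factor of order $(\ln n)^{(r-2)/r}$.
\end{abstract}

\maketitle

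An \emph{$n$-uniform hypergraph} $(V,E)$ consists of a finite set $V$ of vertices
and a family $E$ of $n$-element subsets of $V$, called edges. It is
\emph{$r$-colorable} if $V$ can be split into at most $r$ classes, none of which
contains an edge. Two-colorability is also known as \emph{property B}. We write
$m(n,r)$ for the least number of edges in a non-$r$-colorable $n$-uniform
hypergraph. Thus $m(n,1)=1$ and $m(n,r-1)\leq m(n,r)$.

Erd\H{o}s \cite{Er63,Er64} placed $m(n,2)$ between $2^{n-1}$ and $O(n^22^n)$, and
Erd\H{o}s and Lov\'asz \cite{EL75} suggested that its order is $n2^n$. The record
lower bound is the following.

\begin{theorem}[Radhakrishnan, Srinivasan \cite{RS00}]
\label{thm:two}
As $n\to\infty$,
\[
	m(n,2)\geq \left(\sqrt2-o(1)\right)\left(\frac{n}{\ln n}\right)^{1/2}2^{n-1}.
\]
\end{theorem}

Cherkashin and Kozik \cite{CK15} (see also \cite{Ch13}) reproved it with the random
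greedy algorithm of Pluh\'ar \cite{Pl09}. Their main theorem, which superseded a
bound of Kostochka \cite{Ko04}, says that for every fixed $r\geq2$
\begin{equation}
\label{eq:CK}
	m(n,r)=\Omega\left(\left(\frac{n}{\ln n}\right)^{\frac{r-1}{r}}r^n\right).
\end{equation}
We prove it in a stronger form, which we have not found in the literature.

\begin{theorem}
\label{thm:main}
For all integers $n,r\geq2$,
\[
	m(n,r)\geq \frac{(n/4)^{\frac{r-1}{r}}}{(\ln n)^{1/r}}\; r^{n-1}.
\]
\end{theorem}

For $n\geq3$ this implies \eqref{eq:CK} with the constant $1/(4r)$.

The proof in \cite{CK15} traces a failure of the algorithm back to a chain of $r$
edges. It then excludes so-called short edges, confines the $r-1$ joints of the
chain to small intervals, and bounds the probability of the whole chain. We need
neither the algorithm nor these steps. We remove one color class and note that at
least $m(n,r-1)$ edges must remain. Linearity of expectation turns this into the
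inequality below, and both theorems follow by choosing $x$ and $y$. The random order
comes from \cite{Pl09}. The birth times, the three intervals and the integral come
from the two-color argument of \cite{CK15}. What we add is the induction on $r$.

\begin{lemma}
\label{lem}
Let $n,r\geq2$, $N=m(n,r)$ and $M=m(n,r-1)$. If $0\leq x\leq y\leq1$, then
\[
	M\leq Nx^n+N^2\int_x^y \bigl(z(1-z)\bigr)^{n-1}\,\mathrm{d}z+MN(1-y)^n .
\]
\end{lemma}

\begin{proof}
Take a non-$r$-colorable $n$-uniform hypergraph $(V,E)$ with $N$ edges. Give its
vertices independent uniform \emph{birth times} in $[0,1]$. Almost surely they are
distinct, so each edge has a first and a last vertex. Let $U$ be the set of first
vertices of edges. Since $V\setminus U$ contains no edge, one color suffices for it.
Hence $r-1$ colors do not suffice for $U$, and $U$ contains at least $M$ edges. Define
\begin{itemize}
\item $X$ as the number of edges born entirely in $[0,x]$,
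\item $Y$ as the number of pairs of edges $(f,e)$ in which the last vertex of $f$ is
	the first vertex of $e$ and is born in $(x,y)$,
\item $Z$ as the number of edges born entirely in $[y,1]$.
\end{itemize}
The last vertex of an edge $f\subseteq U$ is the first vertex of some edge $e$. If
$Z=0$, this vertex is born before $y$, so $f$ is counted by $X$ or $(f,e)$ is counted
by $Y$. Therefore, whether or not $Z=0$,
\[
	M\leq X+Y+MZ .
\]
Now take expectations. We have $\mathbb{E}X=Nx^n$ and $\mathbb{E}Z=N(1-y)^n$. A pair
$(f,e)$ can be counted by $Y$ only if $|f\cap e|=1$, and there are at most $N^2$ such
pairs. Given that the common vertex is born at $z\in(x,y)$, the pair is counted with
probability $z^{n-1}(1-z)^{n-1}$. This gives the middle term.
\end{proof}

From now on $n\geq2$ is given, and we put $k_r=m(n,r)/r^{n-1}$.

\section{Property B}

This is the base of the induction. The computation is that of \cite{RS00,CK15}.

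\begin{proof}[Proof of Theorem \ref{thm:two}]
Apply Lemma \ref{lem} with $r=2$, $x=\frac{1-p}{2}$ and $y=\frac{1+p}{2}$, where
$p=\frac{\ln n}{2n}$. Since $M=1$ and $z(1-z)\leq\frac14$, we get
\[
	1\leq k_2(1-p)^n+k_2^2\,p .
\]
Write $k_2=c\sqrt{n/\ln n}$. As $(1-p)^n\leq n^{-1/2}$, it follows that
\begin{equation}
\label{eq:base}
	1\leq \frac{c}{\sqrt{\ln n}}+\frac{c^2}{2},
\end{equation}
and so $c\geq\sqrt2-o(1)$.
\end{proof}

\section{$r$-coloring}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We must show that $k_r^r\geq(n/4)^{r-1}/\ln n$. For $r=2$ this says that
$c\geq\frac12$, which follows from \eqref{eq:base} because
$\frac{1}{2\sqrt{\ln2}}+\frac18<1$. It remains to prove that
\begin{equation}
\label{eq:step}
	k_r^r\geq\frac n4\,k_{r-1}^{r-1}\qquad\text{for } r\geq3 .
\end{equation}

Let $s=r-2\geq1$, and let $\rho=(r-1)^{r-1}/r^r$ be the maximum of $z^{r-1}(1-z)$ on
$[0,1]$. For $0<z\leq1$ we have
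\[
	\bigl(z(1-z)\bigr)^{n-1}\leq\left(\rho z^{-s}\right)^{n-1}\leq\rho^{n-1}z^{-sn-1}.
\]
Hence, for $0<x\leq 1$, Lemma \ref{lem} with $y=1$ gives
\[
	M\leq Nx^n+\frac{\rho^{n-1}N^2}{sn\,x^{sn}}
	=w+\frac{\rho^{n-1}N^r}{sn\,w^s},\qquad\text{where } w=Nx^n .
\]
Since $M\leq N$, we may choose $x$ so that $w=\frac{s}{s+1}M$. Then $M-w=w/s$, and
\[
	\rho^{n-1}N^r\geq n\,w^{r-1}
	=n\left(1-\frac1{r-1}\right)^{r-1}M^{r-1}\geq\frac n4\,M^{r-1}.
\]
Dividing by $(r-1)^{(r-1)(n-1)}$ we obtain \eqref{eq:step}.
\end{proof}

\section{Remarks}

\begin{enumerate}
\item The logarithm is paid only once. For two colors the relevant birth times lie
	near $\frac12$, where $z(1-z)$ is flat, and the integral is cut off to an interval
	of length about $(\ln n)/n$. For more colors they lie near $\frac{r-1}{r}$, where
	the integrand decays exponentially, so no upper cutoff is needed. In \cite{CK15}
	each of the $r-1$ joints of a chain costs a logarithm.

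\item By \eqref{eq:step} we have $k_r^r\geq(n/4)^{r-2}k_2^2$, so any progress on
	property B carries over to $r$ colors. For example, the bound
	$m(n,2)=\Omega(n2^n)$ suggested in \cite{EL75} would give $m(n,r)=\Omega(nr^n)$
	for every fixed $r\geq2$.

\item Deleting the first vertex of every edge in a random order is a standard way to
	find a set containing no edge. For graphs it is the usual proof of the Caro--Wei
	bound (see \cite{AS16}). Removing such a set and coloring the rest by induction is
	also a classical device. A different recurrence for the present problem, based on
	random partitions, was used by Cherkashin and Petrov \cite{CP20} for fixed $n$ and
	$r\to\infty$.

\item Theorem \ref{thm:main} allows $r$ to depend on $n$. When $r$ is large compared
	with $n$, however, the bound $m(n,r)=\Omega\left((n/\ln n)\,r^n\right)$ of Akolzin
	and Shabanov \cite{AkSh16} is stronger.

\item Cherkashin and Kozik also give a local version of \eqref{eq:CK}, in which the
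	maximum edge degree replaces the number of edges. Our induction controls only the
	number of edges inside $U$, and we make no claim about that version.
\end{enumerate}

\end{document}
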